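\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Finiteness for semiconjugate rational functions]{A short proof of the finiteness theorems for commuting and semiconjugate rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a rational function of degree $d\geq 2$ that is neither a Latt\`es map nor conjugate to $z^{\pm d}$ or $\pm T_d$. Pakovich proved that the rational solutions $A$, $X$ of the equation $A\circ X=X\circ B$ form finitely many natural families, and that the number of families and the degrees of their generators are bounded in terms of $d$. We give a short elementary proof of this theorem, with explicit bounds. The proof rests on one consequence of the Riemann--Hurwitz formula, concerning the ramification of a sixth iterate, and it requires no description of the solutions.
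\end{abstract}

\maketitle

\section{Introduction}

The problem of finding the rational functions that commute with a given one goes back to Fatou, Julia, and Ritt \cite{f}, \cite{j}, \cite{r}. Call a rational function of degree $d\geq 2$ {\it special} if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or $\pm T_d$, where $T_d$ is the Chebyshev polynomial. By Ritt's theorem (see also \cite{e}), a function of degree at least two commuting with a non-special function $B$ has an iterate in common with $B$.

Commutation is the case $A=B$ of the semiconjugacy equation
\begin{equation}\label{eq}
A\circ X=X\circ B,
\end{equation}
which we consider for a fixed $B$. All rational functions in this paper have complex coefficients and are non-constant. In particular, \eqref{eq} forces $\deg A=\deg B$, and $X$ determines $A$. A solution $(A,X)$ remains a solution if $X$ is replaced by $X\circ B^{\circ k}$, and also if the pair is replaced by $(\mu\circ A\circ\mu^{-1},\mu\circ X)$, where $\mu$ is a M\"obius transformation. Pakovich \cite{fin} proved that for non-special $B$ these two operations produce all solutions from finitely many, with computable bounds depending only on $\deg B$.

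The purpose of this paper is to give a short proof of his theorem. For $d\geq 2$, let $\sigma_0(d)$ be the number of divisors of $d$, and put
\[
N=\lceil 6\log_2 d\rceil+2,\qquad L=(\sigma_0(d)-2)(2N-1),
\]
\[
\varphi(d)=84\,d^{\,L+6},\qquad \psi(d)=d^{\,4\varphi(d)(\varphi(d)+1)}.
\]

\begin{theorem}\label{main1}
For every non-special rational function $B$ of degree $d\geq 2$ there are pairs of rational functions $(A_1,X_1),\dots,(A_r,X_r)$, with $r\leq\psi(d)$ and $\deg X_j\leq\varphi(d)$, such that the solutions of \eqref{eq} are exactly the pairs
\[
A=\mu\circ A_j\circ\mu^{-1},\qquad X=\mu\circ X_j\circ B^{\circ k},
\]
where $1\leq j\leq r$, $k\geq 0$, and $\mu$ is a M\"obius transformation.
\end{theorem}

As in \cite{fin}, a statement about commuting functions follows.

\begin{theorem}\label{main2}
For every non-special rational function $B$ of degree $d\geq 2$ there are rational functions $X_1,\dots,X_s$, with $s\leq d^{18}\psi(d)$ and $\deg X_j\leq\varphi(d)$, such that the functions commuting with $B$ are exactly the functions $X_j\circ B^{\circ k}$, where $1\leq j\leq s$ and $k\geq 0$.
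\end{theorem}

The proof in \cite{fin} reduces a solution of \eqref{eq}, step by step, to a {\it primitive} one, for which $\C(X,B)=\C(z)$. The number of steps is bounded by a case analysis, based on a genus estimate \cite{gen}, on the classification of rational functions whose Galois closure has genus at most one \cite{gen0}, and on the decompositions of such functions. Primitive solutions are treated separately, using their description in \cite{semi}, generalized Latt\`es maps \cite{lattes}, and a finiteness theorem for extended symmetry groups. Beaumont \cite{be} later gave another proof of the finiteness statement for commuting functions. It uses Ritt's theorem and arithmetic equidistribution, and does not give effective bounds. We know of no proof of Theorem \ref{main1} other than the original one.

Here both parts of the argument come from a single inequality. Let $\nu_f(z)$ be the least common multiple of the local degrees of $f$ over $z$. Let $\eps(f,g)$ be the number of points $z$ at which $\nu_f(g(z))$ does not divide the local degree of $g$, divided by $\deg g$. We show that
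\begin{equation}\label{key}
\eps(F^{\circ 6},g)>\frac1{42}\qquad\text{for every non-special $F$ and every $g$.}
\end{equation}
A primitive solution of large degree violates \eqref{key} with $F=A$ and $g=X$. A long reduction violates it with $g$ an iterate of $F$ itself. Once the degrees are bounded, the solutions are counted by observing that a suitably normalized $X$ has all its zeros and poles at preperiodic points of $B$ with short orbits. Besides the L\"uroth theorem and the Riemann--Hurwitz formula, we use only the two classical facts stated in Section \ref{s21}.

Several ideas are borrowed. The reduction, which for commuting functions goes back to Ritt \cite{r}, and its division into stretches of constant degree are those of \cite{fin}. Playing the constant $1/42$ against a rational parametrization of a curve $f(x)=g(y)$ is the idea behind the estimate of \cite{gen}. Lemma \ref{factor} is known (see \cite{mil}, Corollary 4.3), and so are the facts about fiber products behind Lemma \ref{square} (see \cite{semi}, \cite{br}); we include their short proofs. What differs from \cite{fin} is the use of \eqref{key} in place of the classification results, and the counting argument. The price is a weaker intermediate estimate: for primitive solutions we obtain $\deg X<84d^6$, while \cite{fin} obtains $\deg X\leq\max\{60,2d\}$. This does not affect the statement of either theorem.

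In the second section, we prove \eqref{key} and the complementary upper bounds for $\eps$. In the third section, we bound the degree of $X$. In the fourth section, we count the solutions and prove Theorems \ref{main1} and \ref{main2}.

\section{Orbifolds and ramification}

\subsection{Ramification functions}\label{s21}
We write $\deg_z f$ for the local degree of $f$ at $z$. A {\it ramification function} is a map $\nu:\CP\to\N\cup\{\infty\}$ equal to $1$ outside a finite set. The Euler characteristic of the corresponding orbifold is
\[
\chi(\nu)=2-\sum_{z\in\CP}\Bigl(1-\frac1{\nu(z)}\Bigr),
\]
where $1/\infty=0$. We use the following classical facts.

\begin{itemize}
\item[(I)] If $\nu$ is finite-valued and $\chi(\nu)<0$, then $\chi(\nu)\leq-1/42$. This is the computation behind Hurwitz's bound $84(g-1)$ (see \cite{fk}, Section V.1).
\item[(II)] A rational function $F$ of degree at least two is special if and only if there is a ramification function $\nu$ with
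\[
\nu(F(z))=\nu(z)\deg_zF\qquad\text{for all } z\in\CP
\]
(see \cite{dh}, Section 9, or \cite{mil}, Section 4). Such a $\nu$ takes the value $\infty$ at no point for a Latt\`es map, at one point for $\pm T_d$, and at two points for $z^{\pm d}$.
\end{itemize}

Let $g$ be a rational function of degree $m$. For any ramification functions $\nu'$ and $\nu$, the Riemann--Hurwitz formula $\sum_z(\deg_zg-1)=2m-2$ and the equalities $\sum_{g(z)=w}\deg_zg=m$ give
\begin{equation}\label{rh}
\chi(\nu')-m\chi(\nu)=\sum_{z\in\CP}\left(\frac1{\nu'(z)}-\frac{\deg_zg}{\nu(g(z))}\right).
\end{equation}

\subsection{Special and non-special functions}
Let $B$ have degree $d\geq 2$. We will need a standard observation:
\begin{itemize}
\item[($*$)] If a finite set $E$ satisfies $B^{-1}(E)\subseteq E$, then $B$ permutes $E$ and has local degree $d$ at each point of $E$.
\end{itemize}
Indeed, $B$ maps $B^{-1}(E)$ onto $E$, so $B^{-1}(E)=E$ and each point of $E$ has exactly one preimage.

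\begin{lemma}\label{factor}
If $A\circ X=X\circ B$ and $B$ is non-special, then $A$ is non-special.
\end{lemma}

\begin{proof}
Suppose that $A$ is special, take $\nu$ for $A$ as in (II), and set
\[
\rho(z)=\nu(X(z))/\deg_zX.
\]
The values of $\rho$ are positive rational numbers or $\infty$, and $\rho=1$ outside a finite set. By the chain rule, $\rho(B(z))=\rho(z)\deg_zB$. Hence the finite set $E$ of points where $\rho\notin\N\cup\{\infty\}$ satisfies $B^{-1}(E)\subseteq E$. By ($*$), for every $z\in E$ we have $B(z)\in E$ and $\rho(B(z))=d\rho(z)$. Thus $\rho$ has no maximum on $E$, and $E$ is empty. So $\rho$ is a ramification function, and $B$ is special by (II), a contradiction.
\end{proof}

For a rational function $f$, define the ramification function
\[
\nu_f(z)=\lcm\{\deg_wf:\ f(w)=z\}.
\]
The next statement is a finite version of the classical fact that the Thurston orbifold of a non-special function is hyperbolic.

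\begin{proposition}\label{six}
If $F$ is a non-special function of degree at least two, then $\chi(\nu_{F^{\circ 6}})<0$.
\end{proposition}

\begin{proof}
Put $\nu_n=\nu_{F^{\circ n}}$. Writing $F^{\circ(n+1)}$ as $F^{\circ n}\circ F$ and as $F\circ F^{\circ n}$, we see that
\begin{equation}\label{div}
\nu_n(z)\mid\nu_{n+1}(z),\qquad \nu_n(z)\deg_zF\mid\nu_{n+1}(F(z)).
\end{equation}
Suppose that $\chi(\nu_6)\geq0$. Then $\chi(\nu_n)\geq 0$ for $1\leq n\leq 6$.

Let $\bar\nu_n$ be obtained from $\nu_n$ by replacing every value greater than $6$ by $\infty$. We still have $\chi(\bar\nu_n)\geq0$ for $n\leq 6$. Indeed, if $\nu_n(z_0)\geq7$, then, since $\frac67+\frac12+\frac23>2$, either $\nu_n>1$ at no more than one other point, or $\nu_n>1$ at exactly two other points and equals $2$ at both.

Let $h(k)$ be the number of prime factors of $k\in\{1,\dots,6\}$ counted with multiplicity, and let $h(\infty)=3$. For each of these seven arguments, $h(k)\leq3(1-1/k)$. Therefore the integers $H_n=\sum_zh(\bar\nu_n(z))$ satisfy $H_n\leq 6$ for $n\leq 6$. On the other hand, $H_1\geq2$, because $F$ has at least two critical values. By the first relation in \eqref{div}, $H_{n+1}>H_n$ unless $\bar\nu_{n+1}=\bar\nu_n$. Consequently $\bar\nu_n=\bar\nu_{n+1}$ for some $n\leq5$. Call this function $\nu$.

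We have $\nu(z)\deg_zF\leq\nu(F(z))$ for all $z$: this is trivial if $\nu(F(z))=\infty$, and otherwise it follows from the second relation in \eqref{div}. Now apply \eqref{rh} with $g=F$ and $\nu'=\nu$. The left side is $(1-\deg F)\chi(\nu)\leq0$, and every term on the right is non-negative. So all the terms vanish, and $F$ is special by (II), a contradiction.
\end{proof}

\subsection{The quantity $\eps(f,g)$}
For rational functions $f$ and $g$, set
\[
S(f,g)=\{z\in\CP:\ \nu_f(g(z))\nmid\deg_zg\},\qquad \eps(f,g)=\frac{|S(f,g)|}{\deg g}.
\]
The set $S(f,g)$ is finite, since $g$ maps it into the set of critical values of $f$. For any rational function $h$, the chain rule gives $S(f,g\circ h)\subseteq h^{-1}(S(f,g))$, so that
\begin{equation}\label{mono}
\eps(f,g\circ h)\leq\eps(f,g).
\end{equation}

\begin{corollary}\label{lower}
If $F$ is a non-special function of degree at least two, then $\eps(F^{\circ6},g)>1/42$ for every rational function $g$.
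\end{corollary}

\begin{proof}
Apply \eqref{rh} with $\nu'\equiv1$ and $\nu=\nu_{F^{\circ6}}$. By Proposition \ref{six} and (I), the left side is at least $2+(\deg g)/42$. On the right, each term is less than $1$, and the terms with $z\notin S(F^{\circ6},g)$ are non-positive.
\end{proof}

Upper bounds for $\eps$ come from functional equations.

\begin{lemma}\label{square}
Let $f\circ p=g\circ q$, where $\C(p,q)=\C(z)$. Then:
\begin{itemize}
\item[a)] $\deg q\leq\deg f$;
\item[b)] $\eps(f\circ p,h)\leq\eps(f,h)+\eps(g,h)$ for every rational function $h$;
\item[c)] if $\deg q=\deg f$, then
\[
\eps(f,g)<\frac{2\deg f}{\deg g}\qquad\text{and}\qquad\eps(g,f)<\frac{2\deg g}{\deg f}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\C(p,q)=\C(z)$, the map $\pi:t\mapsto(p(t),q(t))$ is injective outside a finite set.

a) For all but finitely many $y$, the fiber $q^{-1}(y)$ has $\deg q$ points, and $p$ maps it injectively into $f^{-1}(g(y))$, which has at most $\deg f$ points.

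b) Fix $t\in\CP$, and put $\alpha=\deg_{p(t)}f$, $\beta=\deg_{q(t)}g$, $e=\deg_t(f\circ p)$. Choose a local coordinate centered at $f(p(t))$, and then local coordinates $x$, $y$, $s$ centered at $p(t)$, $q(t)$, $t$ in which $f$, $g$, $f\circ p$ become $x^\alpha$, $y^\beta$, $s^e$. In these coordinates $\pi(s)=(c_1s^{e/\alpha},c_2s^{e/\beta})$ for some constants $c_1,c_2$. The injectivity of $\pi$ forces $e/\alpha$ and $e/\beta$ to be coprime, that is, $e=\lcm(\alpha,\beta)$. (This is Abhyankar's lemma.) It follows that $\nu_{f\circ p}$ divides $\lcm(\nu_f,\nu_g)$ at every point, whence $S(f\circ p,h)\subseteq S(f,h)\cup S(g,h)$.

c) Now the injections in a) are bijections, so the image of $\pi$ contains all but finitely many points of the curve $f(x)=g(y)$ in $\CP\times\CP$. The image is closed and the curve has no isolated points, so the image is the whole curve.

Let $y\in S(f,g)$. Choose $x$ with $f(x)=g(y)$ and $\deg_xf\nmid\deg_yg$, and then $t$ with $\pi(t)=(x,y)$. Since $\deg_xf$ divides $\deg_t(f\circ p)=\deg_yg\cdot\deg_tq$, we have $\deg_tq>1$. Thus $S(f,g)$ consists of critical values of $q$, and $|S(f,g)|\leq2\deg q-2<2\deg f$. The second inequality follows by symmetry, because $\deg p=\deg g$.
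\end{proof}

\section{Degrees of semiconjugacies}

In this section we prove the following statement.

\begin{theorem}\label{degree}
Let $B$ be a non-special rational function of degree $d\geq2$, and let $(A,X)$ be a solution of \eqref{eq} with $X\notin\C(B)$. Then $\deg X<\varphi(d)$.
\end{theorem}

We fix $A$, $X$, $B$ as in the theorem. By the L\"uroth theorem, there are rational functions $W_0=z,W_1,W_2,\dots$ such that
\[
\C(W_n)=\C(X,B^{\circ n}).
\]
Clearly $\C(W_{n+1})\subseteq\C(W_n)$. Further, $\C(W_n\circ B^{\circ l})$ is generated by $B^{\circ(n+l)}$ and by $X\circ B^{\circ l}=A^{\circ l}\circ X\in\C(X)$. Hence
\begin{equation}\label{fields}
\C(X,W_n\circ B^{\circ l})=\C(W_{n+l}),\qquad n,l\geq0.
\end{equation}
In particular, $W_n\circ B\in\C(W_{n+1})\subseteq\C(W_n)$. This has two consequences. First,
\[
W_n\circ B=B_n\circ W_n
\]
for some rational function $B_n$, which has degree $d$ and is non-special by Lemma~\ref{factor}. Second, the numbers
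\[
a_n=\deg W_n/\deg W_{n-1},\qquad n\geq1,
\]
are integers dividing $d$. Moreover, $a_1<d$, since $\C(W_1)$ strictly contains $\C(B)$.

Before proving Theorem \ref{degree}, we establish two lemmas about the numbers $a_n$. For a fixed $n$, and for $0\leq k\leq n$ and $l\geq 0$, define rational functions $U_k$ and $V_l$ by
\[
W_n=U_k\circ W_{n-k},\qquad W_n\circ B^{\circ l}=V_l\circ W_{n+l}.
\]

\begin{lemma}\label{grid}
For $0\leq k\leq n$ and $l\geq0$, there are rational functions $P$ and $Q$ with
\begin{equation}\label{sq}
U_k\circ P=V_l\circ Q,\qquad\C(P,Q)=\C(z),\qquad\deg Q=\frac{\deg W_{n+l}}{\deg W_{n+l-k}}.
\end{equation}
If $k=l$, then $U_k\circ P=B_n^{\circ k}$. Furthermore, $a_{n+1}\leq a_n$ for $n\geq1$.
\end{lemma}

\begin{proof}
Put $j=n+l-k$. The functions $W_{n-k}\circ B^{\circ l}$ and $W_{n+l}$ lie in $\C(W_j)$. They generate this field by \eqref{fields}, since $X\in\C(W_{n+l})$. Thus
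\[
W_{n-k}\circ B^{\circ l}=P\circ W_j,\qquad W_{n+l}=Q\circ W_j,
\]
where $\C(P,Q)=\C(z)$. Both $U_k\circ P\circ W_j$ and $V_l\circ Q\circ W_j$ are equal to $W_n\circ B^{\circ l}$, which proves \eqref{sq}. If $k=l$, then $j=n$ and $W_n\circ B^{\circ l}=B_n^{\circ k}\circ W_j$. Finally, for $k=l=1$, Lemma \ref{square}\,a) gives $a_{n+1}=\deg Q\leq\deg U_1=a_n$.
\end{proof}

\begin{lemma}\label{run}
Each value $a>1$ occurs fewer than $2N$ times in the sequence $a_1,a_2,\dots$.
\end{lemma}

\begin{proof}
Assume the contrary. Since the sequence is non-increasing, there is $n\geq N$ such that
\[
a_{n-N+1}=\dots=a_{n+N}=a.
\]
Put $b=d/a$ and $F=B_n$. As $a$ divides $d$ and $1<a\leq a_1<d$, both $a$ and $b$ lie between $2$ and $d/2$. For $k,l\leq N$, the degrees in \eqref{sq} are
\[
\deg U_k=\deg Q=a^k,\qquad\deg V_l=b^l,
\]
so all parts of Lemma \ref{square} apply to \eqref{sq}. Note that $N\geq 6$. We obtain
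\begin{align*}
\eps(F^{\circ6},F^{\circ N})&\leq\eps(U_6,F^{\circ N})+\eps(V_6,F^{\circ N})\\
&\leq\eps(U_6,V_N)+\eps(V_6,U_N)\\
&<\frac{2a^6}{b^N}+\frac{2b^6}{a^N}.
\end{align*}
The first line is Lemma \ref{square}\,b) for $k=l=6$. The second follows from \eqref{mono}, because Lemma \ref{grid} with $k=l=N$ gives $F^{\circ N}=V_N\circ Q=U_N\circ P$. The third is Lemma~\ref{square}\,c) for $(k,l)=(6,N)$ and $(k,l)=(N,6)$.

Since $2^N\geq4d^6$, the last sum is at most $4(d/2)^6/2^N\leq1/64$. As $F$ is non-special, this contradicts Corollary \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
The numbers $a_n$ form a non-increasing sequence of divisors of $d$ smaller than $d$. By Lemma \ref{run}, at most $(\sigma_0(d)-2)(2N-1)=L$ of them exceed $1$. Hence
\[
\deg W_L\leq d^L,\qquad\C(W_{L+6})=\C(W_L).
\]
Write $X=Y\circ W_L$. Then $A\circ Y\circ W_L=X\circ B=Y\circ B_L\circ W_L$, and so
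\[
A^{\circ6}\circ Y=Y\circ B_L^{\circ6}.
\]
By \eqref{fields}, the functions $Y\circ W_L=X$ and $B_L^{\circ6}\circ W_L=W_L\circ B^{\circ6}$ generate the field $\C(W_{L+6})=\C(W_L)$. This means that $\C(Y,B_L^{\circ6})=\C(z)$. Since $A$ is non-special by Lemma \ref{factor}, Corollary \ref{lower} and Lemma \ref{square}\,c) give
\[
\frac1{42}<\eps(A^{\circ6},Y)<\frac{2d^6}{\deg Y}.
\]
Therefore $\deg Y<84d^6$, and $\deg X<84d^{L+6}$.
\end{proof}

\section{Counting the solutions}

In this section, we count the solutions of bounded degree and finish the proofs. Let $B$ be any rational function of degree $d\geq2$. For $m\geq1$, let $\Sigma_m$ be the set of points whose forward orbit under $B$ has at most $m+1$ elements. Every point of $\Sigma_m$ solves one of the equations $B^{\circ i}(z)=B^{\circ j}(z)$, $0\leq i<j\leq m+1$, and such an equation has at most $d^i+d^j$ solutions in $\CP$. Hence
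\begin{equation}\label{sigma}
|\Sigma_m|\leq(m+1)(1+d+\dots+d^{m+1})<d^{2m+2}.
\end{equation}

Counted with multiplicity, $B$ has $d+1\geq3$ fixed points. Those of local degree $d$ are simple, and there are at most two of them by the Riemann--Hurwitz formula. So we can choose a fixed point $z_0$ with $\deg_{z_0}B<d$. By ($*$), it has the following property:
\begin{itemize}
\item[($**$)] For every finite set $Z$ containing $z_0$, there is a point $z_1\notin Z$ with $B(z_1)\in Z$.
\end{itemize}

\begin{lemma}\label{count}
Up to the change $(A,X)\to(\mu\circ A\circ\mu^{-1},\mu\circ X)$, where $\mu$ is a M\"obius transformation, equation \eqref{eq} has at most $d^{4m(m+1)}$ solutions with $\deg X\leq m$.
\end{lemma}

\begin{proof}
Let $(A,X)$ be such a solution, and apply ($**$) to the fiber $Z$ of $X$ through $z_0$. After a change as in the lemma, we may assume that $X(z_0)=0$ and $X(z_1)=\infty$. Evaluating \eqref{eq} at $z_0$ and $z_1$ gives $A(0)=A(\infty)=0$. So $B$ maps every zero and every pole of $X$ to a zero of $X$. Since $X$ has at most $m$ zeros, all its zeros and poles lie in $\Sigma_m$.

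By \eqref{sigma}, there are at most $(|\Sigma_m|+1)^{2m}\leq d^{4m(m+1)}$ possibilities for the divisor of $X$. This divisor determines $X$ up to a constant factor, and $X$ determines $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{degree} and Lemma \ref{count}, the solutions of \eqref{eq} with $X\notin\C(B)$ satisfy $\deg X\leq\varphi(d)$ and fall into $r\leq\psi(d)$ classes under the change from Lemma \ref{count}. Choose representatives $(A_1,X_1),\dots,(A_r,X_r)$. All the pairs listed in the theorem are then solutions.

Conversely, let $(A,X)$ be any solution, and write $X=\widehat X\circ B^{\circ k}$ with $k\geq0$ as large as possible. Then $\widehat X\notin\C(B)$. Cancelling $B^{\circ k}$ on the right in \eqref{eq}, we get $A\circ\widehat X=\widehat X\circ B$. Hence $A=\mu\circ A_j\circ\mu^{-1}$ and $\widehat X=\mu\circ X_j$ for some $j$ and $\mu$.
\end{proof}

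\begin{proof}[Proof of Theorem \ref{main2}]
By the preceding argument with $A=B$, it is enough to count the functions $X\notin\C(B)$ that commute with $B$. They have degree at most $\varphi(d)$ and form at most $\psi(d)$ classes under the change $X\to\mu\circ X$. If both $X$ and $\mu\circ X$ commute with $B$, then $B\circ\mu\circ X=\mu\circ B\circ X$, so $\mu$ commutes with $B$.

It remains to check that there are at most $d^{18}$ such $\mu$. Starting from $\{z_0\}$ and applying ($**$) twice, we find a three-point set $T$ with $B(T)\subseteq T$. If $\mu$ commutes with $B$, then $B(\mu(T))\subseteq\mu(T)$, and so $\mu(T)\subseteq\Sigma_2$. Since $\mu$ is determined by its restriction to $T$, and $|\Sigma_2|<d^6$ by \eqref{sigma}, the claim follows.
\end{proof}

\end{document}
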